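\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}{f_\mathrm{r}}
\begin{document}
\title{The exact fraction of real eigenvalues in amplifying and absorbing resonators with $\mathcal{PT}$ or $\mathcal{PTT}'$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine rigorously how many eigenvalues remain real in the short-wavelength limit of the five Gaussian ensembles that Birchall and Schomerus proposed for coupled amplifying and absorbing resonators. They concluded that the real fraction always vanishes. We prove this for two of the ensembles and show that it fails for the other three, including the one for ordinary optical systems. For these three we obtain the exact density and fraction of real eigenvalues. With uniform gain and loss the fraction is positive below a finite critical rate, and a small transparent interface sustains one real eigenvalue per channel. With magneto-optical gain and loss and $\mathcal{PTT}'$ symmetry it is positive at every rate. These results follow from a general criterion under which the spectral-flow lower bound on the number of real eigenvalues is asymptotically attained. The criterion also proves the real fraction predicted by Feinberg and Riser for a Gaussian matrix with an indefinite metric.
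\end{abstract}

\section{Introduction}

A generalized time-reversal symmetry allows a nonhermitian Hamiltonian to have real eigenvalues \cite{bender}. In optics these describe modes for which gain and loss balance exactly. For resonators with strong multiple scattering, their number becomes a question of random-matrix theory. Building on \cite{hsrmt}, Birchall and Schomerus \cite{bs} studied five Gaussian ensembles in which two resonators with $M$ modes each are joined by $N$ channels of transparency $T$, with gain and loss rate $\mu$. They concluded that the fraction $\fr$ of real eigenvalues tends to zero as $M\to\infty$ at fixed $\alpha=N/M$, $T$ and $\mu$. The evidence was a numerical solution of a Pastur equation, together with sampling in the range $|\re E|<2$. In two ensembles they also noticed branches of the spectrum along the real axis outside this range.

Real eigenvalues have been counted in several related models. For a matrix that is hermitian in an indefinite metric, their number is bounded below by the signature of the metric \cite{carlson}. A local version of this bound, based on spectral flow, is known from the Wilson Dirac operator \cite{adsv}. Feinberg and Riser \cite{fr} found by planar diagrams and numerics that an unbalanced metric gives a finite real fraction, equal to the signature bound. The resonators have a balanced metric, for which the simplest ensembles show square-root growth of the count in simulations \cite{xiao}. Exact results exist when the metric has finitely many negative directions \cite{araya}. Most recently, the eigenvalue distribution of any polynomial in GUE matrices was shown to converge weakly \cite{collins}. Weak convergence, however, cannot distinguish real from almost real eigenvalues.

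Here we prove an upper bound that matches the spectral flow, and evaluate it for all five ensembles. Section \ref{sec:ens} defines the models and states the resulting fractions.

In section \ref{sec:large} we derive the limiting density of real eigenvalues for a general Gaussian block matrix under three conditions, which we verify in section \ref{sec:verify}. In section \ref{sec:fraction} we show that the spectral flow of the resonators has a fixed direction on each side of the band centre. This reduces $\fr$ to a calculation at $E=0$. We conclude in section \ref{sec:concl}.

Throughout, $\E$ is the ensemble average, $\tr$ is the trace $\Tr$ divided by the dimension, and $\im B=(B-B^\dagger)/2i$. Eigenvalues are counted with algebraic multiplicity. Constants $c,C>0$ do not depend on $M$ and are uniform for bounded $E$.

\section{\label{sec:ens}Random-matrix ensembles}

\subsection{Effective Hamiltonians}

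Let $\Pi$ project onto the first $N=\alpha M$ coordinates, with $0<\alpha<1$ fixed. The ensembles of \cite{bs} have the form
\begin{equation}
\cH=\begin{pmatrix}h_\mathrm{L}&\Gamma\\ \Gamma&h_\mathrm{R}\end{pmatrix},\qquad
\Gamma=\gamma\Pi,\qquad \gamma=\frac{\sqrt T}{1+\sqrt{1-T}}\in(0,1],
\end{equation}
with the following blocks, where $\mu>0$:
\begin{center}
\begin{tabular}{llll}
ensemble & $H$ & $h_\mathrm{L}$ & $h_\mathrm{R}$\\ \hline
GOOE & GOE & $H-i\mu$ & $H+i\mu$\\
GUOE$'$ & GUE & $H-i\mu$ & $H+i\mu$\\
GUOE & GUE & $H-i\mu$ & $H^*+i\mu$\\
GOAE & GOE & $H+A$ & $H+A$\\
GOAE$'$ & GOE & $H+A$ & $H-A$
\end{tabular}
\end{center}
The off-diagonal elements of $H$ have variance $1/M$. The matrix $A$ is independent of $H$, real antisymmetric and Gaussian, with variance $\mu^2/M$. We write $\alpha_1=\alpha$, $\alpha_0=1-\alpha$, $\gamma_1=\gamma$ and $\gamma_0=0$.

In the first three ensembles there are almost surely no real eigenvalues if $\mu\ge\gamma$. Indeed, an eigenvector $(u,v)$ with real eigenvalue $E$ obeys
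\[
\mu(|u|^2+|v|^2)=2\im u^\dagger\Gamma v\le\gamma(|\Pi u|^2+|\Pi v|^2).
\]
For $\mu\ge\gamma$ this forces $u=\Pi u\neq0$ and $\Gamma v=i\mu u$, hence $Hu=Eu$. But almost surely no eigenvector of $H$ lies in the range of $\Pi$. For these ensembles it therefore suffices to treat $\mu<\gamma$.

\subsection{Hermitian pencils}

We call a matrix of dimension $n=dM$ \emph{block-scalar} if it equals $B_0\otimes(1-\Pi)+B_1\otimes\Pi$ with $d\times d$ matrices $B_k$. Consider
\begin{equation}\label{eq:pencil}
W(E)=D-EJ+\sum_j a_j\otimes X_j .
\end{equation}
Here $D$ and $J$ are hermitian and block-scalar with $M$-independent blocks, $J^2=1$, and the $a_j$ are finitely many fixed hermitian $d\times d$ matrices. The $X_j$ are independent. Each is a GOE, a GUE or an imaginary antisymmetric Gaussian matrix of variance $1/M$. The eigenvalues $z_l$ of $JW(0)$ are the zeros of $\det W(E)$, and are symmetric about the real axis.

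All five ensembles can be brought into this form, with Pauli matrices $\sigma_a$ and a second set $\tau_a$:
\begin{center}
\begin{tabular}{lllll}
ensemble & $d$ & $J$ & $D_k$ & $a_j$\\ \hline
GOOE, GUOE$'$ & 2 & $\sigma_z$ & $\gamma_k+\mu\sigma_x$ & $\sigma_z$\\
GOAE$'$ & 2 & $\sigma_z$ & $\gamma_k$ & $\sigma_z,\ \mu\sigma_y$\\
GOAE & 2 & $\sigma_z$ & $\pm\gamma_k\sigma_z$ & $\sigma_z,\ \mu\sigma_y$\\
GUOE & 4 & $\sigma_x$ & $\gamma_k\sigma_x\tau_x+\mu\sigma_y\tau_z$ & $\sigma_x/\sqrt2,\ \sigma_x\tau_z/\sqrt2$
\end{tabular}
\end{center}
In the first three rows $X_1=H$ and, where present, $X_2=iA/\mu$. In the first two, $W(E)$ is $\mathcal{P}(\cH-E)$ in an eigenbasis of the parity $\mathcal P$ that exchanges the resonators. For the GOAE, $\cH$ splits into the blocks $H+A\pm\Gamma$, and $JW(0)$ is equivalent to the direct sum of one block and its transpose. For the GUOE, $H=(X_1+X_2)/\sqrt2$ is split into its real and imaginary parts, and $JW(0)=\cH^\dagger\oplus\cH$. In the last two cases each eigenvalue is doubled, which does not affect fractions.

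\subsection{Overview of the results}

We prove that in each ensemble the fraction of real eigenvalues converges in mean to a constant $\fr$ as $M\to\infty$, and that
\begin{align}
\fr&=0 &&\text{(GUOE, GOAE)},\label{eq:res0}\\
\fr&=F\big(\alpha,\gamma/\sqrt{1+\mu^2}\big)>0 &&\text{(GOAE$'$)}.\label{eq:resA}
\end{align}
For $0<t\le1$ the function $F$ is given by
\begin{gather}
F(\alpha,t)=\frac2\pi\Big[\alpha\arctan\frac{t-a}{b}-(1-\alpha)\arctan\frac ab+ab\Big],\label{eq:F}\\
a=\tfrac12tw,\qquad b=\sqrt{1-t^2(w-\tfrac34w^2)},\qquad w\,[1+t^2(1-w)^2]=\alpha.\label{eq:w}
\end{gather}
The cubic on the right is increasing in $w$ and has a single real root, $0<w<\alpha$.

For the GOOE and GUOE$'$ with $\mu<\gamma$, let $h(\omega)=\sum_k\alpha_k/(\gamma_k-\omega)$. For $\eta>0$, let $\omega_\pm$ be the unique solution in the upper half plane of
\begin{equation}\label{eq:omega}
\omega_\pm=i\eta\mp\mu+h(\omega_\mp).
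\end{equation}
Then, with the principal logarithm,
\begin{equation}\label{eq:resO}
\fr=1+\frac1\pi\lim_{\eta\downarrow0}\im\Big[h(\omega_+)h(\omega_-)+\sum_{\pm,k}\alpha_k\log(\gamma_k-\omega_\pm)\Big].
\end{equation}
This is a nonincreasing function of $\mu$, and it satisfies
\begin{equation}\label{eq:bounds}
F(\alpha,\gamma)-2\mu/\pi\le\fr\le F(\alpha,\gamma).
\end{equation}

\section{\label{sec:large}Density of real eigenvalues in the large $M$ limit}

\subsection{Generalized Pastur equation}

Let $\cG=(W(E)-\zeta)^{-1}$ with $\eta=\im\zeta>0$. Denote by $\langle\cdot\rangle$ the normalized partial trace over $\mathbb{C}^M$, and put $S[x]=\sum_ja_jxa_j$. The Pastur equation for a block-scalar matrix $G$ reads
\begin{equation}\label{eq:pastur}
G_k=(D_k-EJ_k-\zeta-S[m])^{-1},\qquad m=\langle G\rangle=\alpha_0G_0+\alpha_1G_1 .
\end{equation}
It has a unique solution with $\im G>0$, also when $\zeta$ is replaced by a block-scalar $Z$ with $\im Z>0$ \cite{hrs}. The solution is the conditional expectation of the resolvent of an operator-valued semicircular element. Hence it obeys the resolvent bound $\|G(Z)-G(Z')\|\le\|Z-Z'\|\,\|(\im Z)^{-1}\|\,\|(\im Z')^{-1}\|$. The imaginary part of \eqref{eq:pastur} gives
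\begin{equation}\label{eq:ward}
\im G_k=G_k(\eta+S[\im m])G_k^\dagger .
\end{equation}

We need a rate of convergence, for which we follow Haagerup and Thorbj{\o}rnsen \cite{ht}. Let $\zeta$ be bounded and $\eta\le1$. Gaussian integration by parts gives
\[
\sum_j\E[(a_j\otimes X_j)\cG]=-\E\big[S[\langle\cG\rangle]\cG\big]+O(M^{-1}\eta^{-2}),
\]
where the error comes from transposed contractions. By the Poincar\'e inequality, $\langle\cG\rangle$ has variance $O(M^{-2}\eta^{-4})$. Thus
\[
(D-EJ-\zeta-S[\langle\E\cG\rangle])\,\E\cG=1+O(M^{-1}\eta^{-3}).
\]
Invariance under $\mathrm{O}(N)\times\mathrm{O}(M-N)$ makes $\E\cG$ block-scalar. For large $M\eta^5$ it therefore solves \eqref{eq:pastur} exactly at some $Z=\zeta+O(M^{-1}\eta^{-4})$ with $\im Z\ge\eta/2$. It follows that
\begin{equation}\label{eq:rate}
\|\E\cG-G\|\le CM^{-1}\eta^{-6}.
\end{equation}
In particular, the eigenvalue distribution of $W(E)$ converges in probability to the measure $\nu_E$ with Stieltjes transform $\tr G$.

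From now on $\zeta=i\eta$. We impose three conditions.
\begin{itemize}
\item[(i)] \emph{Boundedness.} $\|G(E,i\eta)\|\le C$ for $0<\eta\le1$.
\end{itemize}
The graph of $G$ is defined by polynomial equations and inequalities, so $G$ and its derivatives are semialgebraic in $(E,\eta)$. A bounded semialgebraic function of one variable has one-sided limits \cite{bcr}. Under (i), the limits $G(E)$ and $m(E)$ as $\eta\downarrow0$ thus exist for every $E$. They solve \eqref{eq:pastur} at $\zeta=0$, so each $G_k(E)$ is invertible.
\begin{itemize}
\item[(ii)] \emph{Irreducibility.} If $\im m(E)\ne0$, the matrices $G_k(E)a_j$ have no common invariant subspace other than $\{0\}$ and $\mathbb{C}^d$.
\item[(iii)] \emph{Invertibility.} For $0<\lambda_0<1$, the probability that $W(E)$ has an eigenvalue in $[-\lambda_0,\lambda_0]$ is at most $CM^C\lambda_0^c$.
\end{itemize}
Define
\begin{equation}
r(E)=\tr\im G(E),\qquad s(E)=\tr[J\im G(E)],\qquad \kappa=s/r\in[-1,1],
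\end{equation}
with $\kappa=0$ if $r=0$. Both $r$ and $s$ vanish for large $|E|$. The remainder of this section proves the following statement.

\emph{Under conditions (i)--(iii), the number $\mathcal N(I)$ of eigenvalues of $JW(0)$ in any real interval $I$ satisfies}
\begin{equation}\label{eq:main}
\lim_{M\to\infty}\E\,\Big|\frac{\mathcal N(I)}{n}-\frac1\pi\int_I|s(E)|\,dE\Big|=0 .
\end{equation}
\emph{Moreover, for any $\eta_M\to0$, the mean number of eigenvalues with $0<|\im z_l|\le\eta_M$ is $o(n)$.}

\subsection{Lower bound from the spectral flow}

This step is the familiar one \cite{carlson,adsv}. As $E$ varies, the number of positive eigenvalues of $W(E)$ changes only at real $z_l$, and by at most $\dim\ker W(z_l)$. By (i), $\nu_E$ has no atom at zero. The fraction of positive eigenvalues therefore converges in probability to
\[
p(E)=\frac12+\frac1\pi\lim_{\eta\downarrow0}\int\arctan(\lambda/\eta)\,d\nu_E(\lambda).
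\]
We have $\partial_E\tr\arctan(W/\eta)=-\tr(J\im\cG)$, so dominated convergence gives
\begin{equation}\label{eq:flow}
p(E_1)-p(E_2)=\frac1\pi\int_{E_1}^{E_2}s(E)\,dE .
\end{equation}
Apply this to each part of a partition of $I$, whose points are almost surely not eigenvalues by (iii). Refining the partition shows that for every $\delta>0$
\begin{equation}\label{eq:lower}
\Pr\Big[\frac{\mathcal N(I)}n\ge\frac1\pi\int_I|s|\,dE-\delta\Big]\to1 .
\end{equation}

\subsection{A determinant inequality}

The spectral flow misses pairs of crossings in opposite directions. To control these we use $\int\log[(x^2+a^2)/(x^2+b^2)]\,dx=2\pi(|a|-|b|)$. Together with the symmetry of the $z_l$, this yields the Jensen-type identity
\begin{equation}\label{eq:jensen}
\sum_l\Big(1-\frac{|\im z_l|}{\eta}\Big)_+=\frac1{\pi\eta}\int_{-\infty}^\infty\log\frac{|\det(W(E)-i\eta J)|}{|\det W(E)|}\,dE .
\end{equation}
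The left-hand side is at least $\mathcal N(\mathbb R)$.

For $\epsilon>0$ put $Y=(W^2+\epsilon^2)^{-1/2}$ and $B=Y^{1/2}(W-i\eta J)Y^{1/2}$. Then $\tr B^\dagger B=1-\epsilon^2\tr Y^2+\eta^2\tr(YJ)^2$. The inequality $\tr\log B^\dagger B\le\tr B^\dagger B-1$ becomes
\begin{equation}\label{eq:U}
\frac1n\log\frac{|\det(W-i\eta J)|}{|\det W|}\le U\equiv\frac12\tr\big[\log(1+\epsilon^2W^{-2})-\epsilon^2Y^2\big]+\frac{\eta^2}2\tr(YJ)^2 .
\end{equation}
Both terms of $U$ are nonnegative, and $\tr(YJ)^2\le\tr Y^2$. We evaluate them in turn and then optimize $\epsilon/\eta$.

For the first term, set $\eta_0=M^{-1/7}$ and write
\[
\tfrac12\tr\log(1+\epsilon^2W^{-2})=\int_{\eta_0}^\epsilon\tr\im\cG(iy)\,dy+\tfrac12\tr\log(1+\eta_0^2W^{-2}).
\]
Since $\log(1+x)\le[1+\log(1+x)]\,x/(1+x)$, the last trace is at most $\chi\,[1+\log(1+\|W^{-1}\|^2)]$, where $\chi=\eta_0\tr\im\cG(i\eta_0)\le1$. By (i) and \eqref{eq:rate}, $\E\chi\le C\eta_0$. The event $\|W^{-1}\|\le M^{C'}$ thus contributes $O(\eta_0\log M)$ to the average. By (iii), its complement contributes $o(1)$ if $C'$ is large. Hence, uniformly for bounded $E$ and $\eta_0\le\epsilon\le1$,
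\begin{equation}\label{eq:log}
\tfrac12\E\tr\log(1+\epsilon^2W^{-2})=\int_0^\epsilon\tr\im G(E,iy)\,dy+o(1).
\end{equation}
As $\epsilon Y^2=\im\cG(i\epsilon)$, the average of the first term of $U$ tends to a limit that equals $\epsilon r/2+o(\epsilon)$ for small $\epsilon$.

\subsection{Products of two Green functions}

For the second term we show that, for almost every $E$,
\begin{equation}\label{eq:eth}
\limsup_{\epsilon\downarrow0}\ \limsup_{M\to\infty}\ \epsilon\,\E\tr(YJ)^2\le\kappa^2r .
\end{equation}
This says that $J$ acts like the number $\kappa$ on the eigenvectors of $W$ near zero. It is a weak form of eigenstate thermalization, and as in \cite{ces} we obtain it from two Green functions. The Perron--Frobenius step is in the spirit of \cite{aek}.

If $r=0$, the claim follows from $\tr(YJ)^2\le\tr Y^2$. Otherwise put $J'=J-\kappa$, so that
\[
\tr(YJ)^2=\tr(YJ')^2+2\kappa\tr JY^2-\kappa^2\tr Y^2 .
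\]
The last two terms contribute $2\kappa s-\kappa^2r=\kappa^2r$ to \eqref{eq:eth}. We must show that the first contributes nothing. With $\cG=\cG(i\epsilon)$, we start from
\begin{equation}\label{eq:split}
\tr(J'\im\cG)^2=\tfrac12\re\tr(\cG J'\cG^\dagger J')-\tfrac12\re\tr(\cG J'\cG J').
\end{equation}

\emph{Equal half planes.} We have $\cG J\cG=\partial_E\cG$ and $\cG^2=\partial_\zeta\cG$. The function $\E\cG$ is holomorphic for $\im\zeta>|\im E|$, and locally bounded there uniformly in $M$. By Vitali's theorem its derivatives converge to those of $G$. The Cauchy--Schwarz inequality bounds $\epsilon\partial_EG$ and $\epsilon\partial_\zeta G$ by $\|\im G\|\le C$. Being semialgebraic, both have limits as $\epsilon\downarrow0$.

A nonzero limit of $\epsilon\partial_\zeta G$ would make $G$ diverge logarithmically, contrary to (i). The limit of $\epsilon\partial_EG$ integrates to zero over every bounded interval, again by (i), and so vanishes almost everywhere. For almost every $E$, the last term of \eqref{eq:split} therefore has a limiting average of size $o(1/\epsilon)$.

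\emph{Opposite half planes.} Integrate by parts in $(W-i\epsilon)\cG J\cG^\dagger=J\cG^\dagger$, in the same way as before. Every limit point $Q$ of the block-scalar matrix $\E\,\cG J\cG^\dagger$ then satisfies
\begin{equation}\label{eq:bs}
Q_k=G_k\big(J_k+S[\langle Q\rangle]\big)G_k^\dagger .
\end{equation}
By \eqref{eq:ward}, the positive map $\mathcal L[x]=\sum_k\alpha_kG_kS[x]G_k^\dagger$ obeys $\mathcal L[\im m]<\im m$. Its spectral radius is below one, so $Q$ is unique. From $\epsilon\cG\cG^\dagger=\im\cG$ we also have
\[
-\im G\le\epsilon Q\le\im G,\qquad \tr\epsilon Q=\tr(J\im G).
\]

Let $\Phi$ be a limit point of $\epsilon Q$ as $\epsilon\downarrow0$. Then $\Phi_k=G_kS[\langle\Phi\rangle]G_k^\dagger$. Hence $\langle\Phi\rangle$ and $\im m$ are both hermitian fixed points of $\mathcal L$ at $\epsilon=0$. The range of a positive semidefinite fixed point is invariant under all $G_ka_j$. By (ii), such a fixed point is either zero or positive definite.

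It follows that $\im m>0$. Let $\kappa'$ be the largest number with $\langle\Phi\rangle-\kappa'\im m\ge0$. This fixed point is singular and therefore zero. Then $\Phi=\kappa'\im G$ by \eqref{eq:ward}, and the trace gives $\kappa'=\kappa$. Consequently
\[
\lim_{M\to\infty}\epsilon\,\E\tr(\cG J'\cG^\dagger J')=\tr[(\epsilon Q-\kappa\im G)J']\to0\qquad(\epsilon\downarrow0).
\]

Together, the two steps give $\epsilon\,\E\tr(J'\im\cG)^2\to0$ in the double limit. To return to $Y$, split $Y=Y_1+Y_2$ into the spectral parts $|W|\le L\epsilon$ and $|W|>L\epsilon$. Then $Y_1\le\sqrt{1+L^2}\,\im\cG(i\epsilon)$ and $\epsilon Y_2^2\le(2/L)\im\cG(iL\epsilon)$. Since $\|J'\|\le2$,
\[
\tr(YJ')^2\le(1+L^2)\tr(J'\im\cG)^2+8\,(\tr Y^2\,\tr Y_2^2)^{1/2}.
\]
After averaging and multiplying by $\epsilon$, the double limit is at most $CL^{-1/2}$. Letting $L\to\infty$ proves \eqref{eq:eth}.

\subsection{Matching upper bound}

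Choose $L_0$ such that $\|W(0)\|\le L_0$ with probability tending to one. The complementary event contributes $o(n)$ to the average of \eqref{eq:jensen}, whose left-hand side is at most $n$. On the event itself, use \eqref{eq:U} with $\epsilon=\eta$ for $|E|>L_0+1$. There $U\le\frac12\eta^2(|E|-L_0)^{-2}$, so this range contributes at most $n\eta/\pi$.

For $|E|\le L_0+1$ take $\epsilon=\ell\eta$, where $\ell=|\kappa(E)|+\delta$ and $\delta>0$. By \eqref{eq:log} and \eqref{eq:eth}, for almost every $E$
\[
\limsup_{\eta\downarrow0}\ \limsup_{M\to\infty}\frac{\E U}{\eta}\le\frac r2\Big(\ell+\frac{\kappa^2}{\ell}\Big)\le|s|+\frac{\delta r}2 .
\]
For small $\eta$ and large $M$ we also have $\E U/\eta\le C(\ell+1/\ell)$, uniformly in $E$. Fatou's lemma thus applies to both limits. Sending $\delta\to0$ gives
\begin{equation}\label{eq:upper}
\limsup_{\eta\downarrow0}\ \limsup_{M\to\infty}\ \frac1n\E\sum_l\Big(1-\frac{|\im z_l|}\eta\Big)_+\le\frac1\pi\int|s|\,dE .
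\end{equation}
The lower bounds \eqref{eq:lower} for $I$ and for its complement already exhaust \eqref{eq:upper}. This proves \eqref{eq:main}, and leaves only $o(n)$ eigenvalues with $0<|\im z_l|\le\eta_M$.

\section{\label{sec:verify}Application to the symmetry classes}

We now verify (i)--(iii). By uniqueness, the solution of \eqref{eq:pastur} shares every symmetry of the equation that preserves $\im G>0$.

\subsection{Boundedness and irreducibility}

\emph{GOOE and GUOE$'$.} Transposition is a symmetry, so $G_k^{-1}=\gamma_k+c_0+c_x\sigma_x+c_z\sigma_z$. Put $\Delta_k=\det G_k^{-1}$, $q_k=\alpha_k/\Delta_k$ and $\phi=q_0+q_1$. Then \eqref{eq:pastur} becomes
\begin{equation}\label{eq:comp}
c_0(1+\phi)=-i\eta-\gamma q_1,\qquad c_x(1+\phi)=\mu,\qquad c_z(1-\phi)=-E .
\end{equation}
The function $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. Applied to \eqref{eq:ward}, this gives $|q_0|+|q_1|\le1$. To prove (i) it therefore suffices to bound $c_0$, $c_x$ and $c_z$.

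Suppose one of them diverges along a sequence with $E$ bounded. Then $\eta\to0$, and we may assume that the $q_k$ converge. If $\phi\not\to-1$, only $c_z$ can diverge. Then both $\Delta_k$ diverge and $\phi\to0$, which contradicts the last equation in \eqref{eq:comp}.

If $\phi\to-1$, both $(1+\phi)^2\Delta_k$ tend to the limit of $\gamma^2q_1^2-\mu^2$. This limit vanishes, because at least one $\Delta_k$ stays bounded. Hence $q_1\not\to0$, so $\Delta_1$ is bounded and $c_0$ diverges. Then $\Delta_0=\Delta_1-\gamma(\gamma+2c_0)$ diverges and $q_1\to-1$. This gives $\gamma=\mu$, which is excluded.

For (ii), a line invariant under both $G_k\sigma_z$ is invariant under both $\sigma_zG_k^{-1}$, and so under their difference $\gamma\sigma_z$. An eigenline of $\sigma_z$ is invariant under $\sigma_zG_0^{-1}$ only if $c_x=0$, which \eqref{eq:comp} forbids.

\emph{GOAE and GOAE$'$.} Conjugation by $\sigma_z$ is a symmetry, so $m$ and $G_k$ are diagonal. Then $S[\im m]\ge\min(1,\mu^2)\Tr\im m$, and the trace of \eqref{eq:ward} gives (i).

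An invariant line $V$ obeys $\sigma_zV=G_k^{-1}V=\sigma_yV$, and so is an eigenline of $\sigma_x$. A diagonal matrix maps it to $\sigma_zV$ only if it is traceless. But $\im\Tr G_k^{-1}=-(1+\mu^2)\Tr\im m\neq0$, which proves (ii).

The GOAE has the further symmetry $m=-\sigma_xm^\dagger\sigma_x$. This makes $\im m$ a multiple of the identity, so that $s=0$.

\emph{GUOE.} The symmetries are conjugation by $\sigma_x\tau_x$, the map $m\mapsto\tau_xm^T\tau_x$, and the map $m\mapsto-\sigma_zm^\dagger\sigma_z$. They restrict the part of $m$ that commutes with $\tau_z$ to $im_0+m_1\sigma_x+m_2\sigma_y\tau_z$, with real coefficients. Thus $s=0$ and $S[\im m]=m_0$, and the trace of \eqref{eq:ward} gives (i). At $\eta=0$,
\[
G_k^{-1}=\gamma_k\sigma_x\tau_x+(\mu+m_2)\sigma_y\tau_z-(E+m_1)\sigma_x-im_0 .
\]
Here $\mu+m_2\ne0$. Otherwise $G_k$ would lie in the algebra generated by $\sigma_x$ and $\tau_x$, giving $m_2=0$ and $\mu=0$.

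A subspace invariant under $G_k\sigma_x$ and $G_k\sigma_x\tau_z$ is invariant under $\tau_z$, under both $\sigma_xG_k^{-1}$, and under their difference $\gamma\tau_x$. By combining $\sigma_xG_0^{-1}$ with its conjugate by $\tau_x$, we see that it is also invariant under $(\mu+m_2)\sigma_z$ and $m_0\sigma_x$. For $m_0\ne0$ these operators generate all $4\times4$ matrices, which proves (ii).

\subsection{Invertibility}

We use a Wegner-type averaging argument \cite{wegner}. The matrix $W$ is affine in $O(M^2)$ independent standard Gaussian variables $\xi_i$. Along a coordinate line, $\det(W-y)$ has at most $n$ zeros for all but finitely many $y$. By the area formula, each ordered eigenvalue $\lambda$ therefore obeys $\E[\mathbf 1_{|\lambda|\le\lambda_0}|\partial\lambda/\partial\xi_i|]\le n\lambda_0$.

Let $g$ be the Hilbert--Schmidt norm of the gradient of $\lambda$ with respect to $H$, or to $H+A$ where $A$ is present. Summing over variables and eigenvalues gives
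\begin{equation}\label{eq:wegner}
\Pr[\text{some }\lambda\text{ has }|\lambda|\le\lambda_0\text{ and }g\ge\delta]\le CM^5\lambda_0/\delta .
\end{equation}
Multiplicities are locally constant outside a null set. Hence $g$ can be computed from any unit eigenvector by first-order perturbation theory.

Take $\delta=\lambda_0^{1/2}$ and $L=\lambda_0^{-1/8}$, with $\lambda_0$ small. The event $\|H-E\|+\|A\|>L$ has probability at most $C/L$. To prove (iii), it remains to treat eigenvalues with $|\lambda|\le\lambda_0$ and $g<\delta$ outside this event.

\emph{GOOE and GUOE$'$.} An eigenvector $(x,y)$, taken real for the GOOE, satisfies
\[
(H-E+\Gamma)x+\mu y=\lambda x,\qquad(E-H+\Gamma)y+\mu x=\lambda y .
\]
The first equation shows that $x^\dagger y$ is real. Hence
\[
g^2=\|xx^\dagger-yy^\dagger\|_\mathrm{HS}^2\ge\tfrac12-2(x^\dagger y)^2\ge\tfrac12\min_\pm|y\mp x|^2 .
\]
If $g<\delta$, then $y=\pm x+O(\delta)$, and the two equations combine to $(\Gamma\pm\mu)x=O(L\delta)$. This is impossible for small $\lambda_0$, since $0<\mu<\gamma$.

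\emph{GUOE.} The singular values of $\cH-E$ are those of the real-linear map $u\mapsto(H-E-i\mu)u+\Gamma u^*$. Its unit singular vectors satisfy
\[
(H-E-i\mu)u+\Gamma u^*=\lambda v,\qquad(H-E+i\mu)v+\Gamma v^*=\lambda u .
\]
Here $4g^2=\|uv^\dagger+vu^\dagger\|_\mathrm{HS}^2\ge\min_\pm|v\mp iu|^2$. If $g<\delta$, inserting $v=\pm iu+O(\delta)$ gives $\Gamma u^*-i\mu u=O(L\delta)$. This is again impossible, since the left-hand side has norm at least $\min(\mu,\gamma-\mu)$.

\emph{GOAE.} The eigenvalues of $W$ are, up to sign, the singular values of $H+A\pm\Gamma-E$. Singular values have $g=1$, so \eqref{eq:wegner} applies with $\delta=1$.

\emph{GOAE$'$.} Put $R=H+A-E$. In the original basis, a real eigenvector obeys $\Gamma u+R^Tv=\lambda u$ and $Ru+\Gamma v=\lambda v$, and $g=2|u||v|$. If $g<\delta$, one component is small, say $|v|\le\delta$. Then $|\Pi u|=O(L\delta)$ and $|Ru|=O(\delta)$. The compression of $R$ to the range of $1-\Pi$ thus has a singular value $O(L^2\delta)$. By the argument for the GOAE, this has probability at most $CM^5L^2\delta=CM^5\lambda_0^{1/4}$.

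Hence \eqref{eq:main} holds in all five ensembles. As $s=0$ in the GUOE and GOAE, this proves \eqref{eq:res0}.

\subsection{An unbalanced metric}

The model of Feinberg and Riser \cite{fr} is $JH$, with $H$ from the GUE and $J=2\Pi-1$. It corresponds to $d=1$, $D=0$ and $a_1=1$. Condition (i) follows from \eqref{eq:ward}, (ii) is trivial, and (iii) follows from \eqref{eq:wegner} with $g=1$.

At $\eta=0$, equation \eqref{eq:pastur} gives $m^3+(1-E^2)m+(1-2\alpha)E=0$ and $E\tr JG=-1-m^2$. If $\im m>0$, the roots of the cubic are $m$, $m^*$ and $-2\re m$. Their product gives $2|m|^2\re m=(1-2\alpha)E$. For $E\neq0$ we then find $s=(2\alpha-1)\im m/|m|^2$, which has a fixed sign. By \eqref{eq:flow}, the real fraction converges to $|p(-\infty)-p(\infty)|=|2\alpha-1|$, as they predicted.

\section{\label{sec:fraction}Fraction of real eigenvalues and transition to a complex spectrum}

We return to the GOOE and GUOE$'$, for which we set $v_0=1$, and the GOAE$'$, for which we set $v_0=1+\mu^2$. In both cases $S[1]=v_0$. We write $G_k^{-1}=\gamma_k-\Omega$, so that $m=h(\Omega)$.

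\subsection{Direction of the spectral flow}

The key fact is the following: \emph{for $\eta>0$, if $\im m$ is a multiple of the identity, then so is $\Omega$.}

Under this hypothesis $\im\Omega=\eta+v_0\im m$ is a scalar $y$. Thus $\Omega$ is normal, with eigenvalues $\omega_\pm=x_\pm+iy$. The imaginary part of $m=h(\Omega)$ gives
\[
\sum_k\frac{\alpha_k}{|\gamma_k-\omega_\pm|^2}=\frac1v,\qquad v=\frac{y}{\tr\im m}>v_0 .
\]
With $w_\pm=v\alpha/|\gamma-\omega_\pm|^2\in(0,1)$ we have $\re h(\omega_\pm)=(\gamma w_\pm-x_\pm)/v$. The relation $\re\Tr\Omega=v_0\re\Tr m$ then reads
\[
(1+v/v_0)(x_++x_-)=\gamma(w_++w_-).
\]
Now divide $\omega_\pm$ by $\sqrt v$, and put $t=\gamma/\sqrt v<1$ and $w=(w_++w_-)/2$. In the rescaled variables,
\begin{equation}\label{eq:curve}
x_++x_-<tw,\qquad|\omega_\pm|^2=\frac{1-\alpha}{1-w_\pm},\qquad2tx_\pm=t^2+\frac{1-\alpha}{1-w_\pm}-\frac\alpha{w_\pm}.
\end{equation}

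Suppose that $x_+\ne x_-$, and define
\[
K_0=\frac{1-\alpha}{(1-w_+)(1-w_-)},\qquad K_1=\frac{\alpha}{w_+w_-},\qquad K=K_0+K_1,\qquad\theta=\frac{K_0}K .
\]
Differences of the equations \eqref{eq:curve} give $x_+^2-x_-^2=K_0(w_+-w_-)$ and $2t(x_+-x_-)=K(w_+-w_-)$. Hence $x_++x_-=2t\theta$. The sum of the last pair of equations then gives $Ke=t^2(1-2\theta)$, where $e=w-\theta$.

The inequality in \eqref{eq:curve} and $w<1$ imply $\theta<e<1-\theta$, which means $e^2+\theta(1-\theta)<e$. We arrive at the contradiction
\begin{align*}
1&=K_0(1-w_+)(1-w_-)+K_1w_+w_-\le K[\theta(1-w)^2+(1-\theta)w^2]\\
&=K[e^2+\theta(1-\theta)]<Ke=t^2(1-2\theta)<1 .
\end{align*}
This proves the claim.

If $\Omega$ is scalar, so are $m$ and $S[m]$. By \eqref{eq:pastur}, this requires $E=0$ in the GOAE$'$, and it is impossible for $\mu>0$ in the GOOE and GUOE$'$.

Now suppose that $\tr(\sigma_z\im m)=0$ at some $E\ne0$ and $\eta>0$. In the GOAE$'$, $m$ is diagonal, so $\im m$ is scalar. In the other two ensembles $c_z$ is real. By \eqref{eq:comp} so are $\phi$ and $c_x$, and again $\im m$ is scalar. Both cases have just been excluded. By continuity, $\tr(\sigma_z\im m)$ has a fixed sign in the quadrant $E>0$, $\eta>0$. Hence $s(E)$ does not change sign for $E>0$.

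Conjugation by $\sigma_x$ shows that $s$ is odd. Furthermore $p(\pm\infty)=1/2$. We also have $p\ge1/2$, because $\Gamma\ge0$ and $W$ has a symmetric spectrum at $\Gamma=0$. Equations \eqref{eq:main} and \eqref{eq:flow} therefore give
\begin{equation}\label{eq:sig}
\fr=2p(0)-1 .
\end{equation}
Thus, up to $o(M)$, the number of real eigenvalues of $\cH$ equals the signature of the single hermitian matrix $\mathcal{P}\cH$.

\subsection{Evaluation at the band centre}

We use the standard expression for the logarithmic potential (see for example \cite{collins}),
\begin{equation}\label{eq:pot}
\int\log(\lambda-\zeta)\,d\nu_E(\lambda)=\tr\log G^{-1}+\tfrac12\tr(mS[m]).
\end{equation}
By \eqref{eq:pastur} the right-hand side is stationary in $m$. Both sides thus have $\zeta$-derivative $-\tr m$, and they agree as $\zeta\to i\infty$. As $\zeta=i\eta\to0$, the imaginary part of \eqref{eq:pot} tends to $-\pi[1-p(E)]$.

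For the GOOE and GUOE$'$ at $E=0$, $\Omega$ commutes with $\sigma_x$. Its eigenvalues solve \eqref{eq:omega}, and $\tr(mS[m])=h(\omega_+)h(\omega_-)$. Equations \eqref{eq:sig} and \eqref{eq:pot} then give \eqref{eq:resO}.

For the GOAE$'$ at $E=0$, $\Omega=\sqrt{v_0}\,z$ is scalar. With $t=\gamma/\sqrt{v_0}\le1$, the limit $\eta\downarrow0$ satisfies
\[
z=\frac\alpha{t-z}-\frac{1-\alpha}z,\qquad w+w'\le1,\qquad w=\frac{\alpha}{|t-z|^2},\quad w'=\frac{1-\alpha}{|z|^2}.
\]
A real solution would obey $z=wt/(1+w+w')\in(0,t)$, which makes $w+w'>1$. Hence $z=a+ib$ with $b>0$.

The imaginary and real parts of the equation give $w+w'=1$ and $a=tw/2$. The identity $w|t-z|^2+(1-w)|z|^2=1$ then fixes $b$, and yields $|t-z|^2=1+t^2(1-w)^2$. These are the relations \eqref{eq:w}. Finally, \eqref{eq:sig} and \eqref{eq:pot} give
\[
\fr=1+\frac2\pi\im\Big[\alpha\log(t-z)+(1-\alpha)\log(-z)+\frac{z^2}2\Big]=F(\alpha,t).
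\]
Since $b^2\ge1-\alpha$, we have $(1-\alpha)\arctan(a/b)<ab$. Thus $F>0$, which completes \eqref{eq:resA}.

As an illustration, take $\alpha=0.2$, $T=1$ and $\mu=0.2$, the parameters of figures 2(b) and 3(d) in \cite{bs}. For the GOAE$'$ the formulas give $w\approx0.114$ and $\fr\approx0.102$. For the GOOE they give $\omega_+\approx-0.75+0.78i$, $\omega_-\approx0.81+0.57i$ and $\fr\approx0.097$.

\subsection{Dependence on the rate and the coupling}

Consider the GOOE and GUOE$'$ at $E=0$. The $\mu$-derivative of $\int\arctan(\lambda/\eta)\,d\nu_0$ is $\tr(\sigma_x\im m)$. This cannot vanish for $\mu,\eta>0$, since $\im m$ would then be scalar. Hence $p(0)$ is monotonic in $\mu$.

At $\mu=0$, the preceding calculation with $v_0=1$ gives $2p(0)-1=F(\alpha,\gamma)>0$. For $\mu>\gamma$ there are no real eigenvalues, so $p(0)=1/2$. At $\mu=0$ the density of $\nu_0$ is at most $1/\pi$, because \eqref{eq:ward} gives $|m|\le1$. The term $\mu\sigma_x$ moves each eigenvalue of $W$ by at most $\mu$, and so changes $p(0)$ by at most $\mu/\pi$. It follows that $\fr$ is nonincreasing and obeys \eqref{eq:bounds}. In particular there is a critical rate
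\begin{equation}
\tfrac\pi2F(\alpha,\gamma)\le\mu_\mathrm{c}\le\gamma,
\end{equation}
independent of $M$, with $\fr>0$ for $\mu<\mu_\mathrm{c}$ and $\fr=0$ for $\mu>\mu_\mathrm{c}$.

The result simplifies for a small interface. Let $\alpha\to0$ with $\tilde\mu=\mu/\alpha$ fixed, which keeps the ratio of $\mu$ to the Thouless energy $E_\mathrm{T}=T\alpha/2$ constant. Locally uniformly in the upper half plane,
\begin{equation}\label{eq:small}
h(h(\omega)+\mu)-\mu-\omega=\alpha\Big[\frac{\gamma\omega(1+\omega^2)}{(\gamma-\omega)(1+\gamma\omega)}+\tilde\mu(\omega^2-1)\Big]+O(\alpha^2).
\end{equation}
The zeros of the bracket solve a real quartic that has a root in $(0,\gamma)$. Any zero $\omega$ with $\im\omega>0$ is therefore simple. If there is one, the implicit function theorem gives a solution $\omega_+=\omega+O(\alpha)$, $\omega_-=-1/\omega+O(\alpha)$ of \eqref{eq:omega} at $\eta=0$. It persists for small $\eta>0$, so by uniqueness it is the required solution.

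In \eqref{eq:resO} we insert $h(\omega_\mp)=\omega_\pm\pm\mu$ and use $\log(-\omega_+)+\log(-\omega_-)+\omega_+\omega_-=-1-i\pi+O(\alpha^2)$. This leaves
\begin{equation}
\fr=\frac\alpha\pi\im\big[\log(1-\gamma/\omega)+\log(1+\gamma\omega)-\tilde\mu(\omega+1/\omega)\big]+O(\alpha^2).
\end{equation}
As $\tilde\mu\to0$ we have $\omega\to i$, and the leading term becomes $(\alpha/\pi)\arcsin\sqrt T$.

For $T=1$ the zero exists for every $\tilde\mu$. It is $\omega=e^{i\vartheta}$ with $\cos\vartheta=-2\tilde\mu\sin^2\vartheta$. The two logarithms have imaginary parts $(\pi-\vartheta)/2$ and $\vartheta/2$, so
\begin{equation}
\fr=\frac\alpha2+O(\alpha^2)\qquad(T=1,\ \text{any fixed }\mu/E_\mathrm{T}).
\end{equation}
To leading order, $N$ of the $2M$ eigenvalues are then real.

\section{\label{sec:concl}Conclusions}

We have determined the limiting density and fraction of real eigenvalues in all five Gaussian ensembles of \cite{bs}, at every fixed interface size $0<\alpha<1$, transparency $T>0$ and rate $\mu>0$. The fraction vanishes in the GUOE and GOAE. In the GOOE, GUOE$'$ and GOAE$'$ the matrix $\mathcal{P}\cH$ is hermitian, and its signature gives the number of real eigenvalues up to $o(M)$.

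Physically, the positive coupling shifts modes of even and odd parity in opposite directions. Away from the band centre one parity is then in excess, and the excess modes have no partners with which to coalesce. The density $|s(E)|/\pi$ vanishes at $E=0$, where the transition on the scale $\mu\sim M^{-1/2}$ was sampled in \cite{bs}. Our results therefore do not conflict with that part of their analysis.

The method gives no rate of convergence, so we have not proved the $M^{-1/2}$ decay reported in \cite{bs} where the limit is zero. It also does not cover the circular ensembles or the microscopic crossover. On the other hand, conditions (i)--(iii) are not specific to two resonators. They can be tested for any pencil of the form \eqref{eq:pencil}, including models with more resonators or further symmetries.

\end{document}
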